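\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\lang}{\lambda_{\mathrm{ang}}}
\newcommand{\lrad}{\lambda_{\mathrm{rad}}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Exact range for the second Robin eigenvalue]{The exact range in which a geodesic disk maximizes the second Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin Laplacian, curvature bound, isoperimetric inequality, Riccati equation, oscillating boundary, spherical cap}
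\subjclass[2020]{Primary 35P15. Secondary 58J50}

\begin{abstract}
Consider simply connected surfaces of area $A$ and curvature at most $K$, where $KA<4\pi$, with Robin parameter equal to $\beta$ divided by the perimeter. The geodesic disk of curvature $K$ is shown to maximize the second eigenvalue if and only if $|\beta|\leq 2\pi$ and the disk has a nonradial second eigenfunction. For all other parameters it is beaten by nearby domains of constant curvature. This answers the questions raised by Langford and Laugesen, and shows that the planar interval of Freitas and Laugesen cannot be enlarged at either end. The least upper bound is determined for every $|\beta|>2\pi$.

The set of spherical caps whose second eigenfunction is purely radial is proved to be nonempty and bounded by a graph. On that set the least upper bound remains unknown. It is estimated by a sharp, curvature-free inequality that joins those of Weinstock and Hersch.
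\end{abstract}

\maketitle

\section{\bf Introduction}

For which areas and boundary stiffnesses does the round membrane have the highest second frequency? Write the Robin parameter as $\beta$ divided by the perimeter. Among simply connected planar domains of given area, Freitas and Laugesen \cite{FL20} proved that the disk wins when $|\beta|\leq 2\pi$. Langford and Laugesen \cite{LL25} carried the result to curved surfaces on part of the parameter space, and asked what happens on the rest.

We give a necessary and sufficient condition, valid for all curvatures, areas and Robin parameters. For $|\beta|>2\pi$ we also find the sharp bound that replaces the eigenvalue of the disk. No numerical work is used.

\subsection*{The main theorem}
As in \cite{LL25}, a \emph{Jordan--Lipschitz surface} $\Omega_\omega$ is the interior $\Omega$ of a Lipschitz Jordan curve in the plane, carrying the metric $\omega|dz|^2$, where $\omega\in C^2(\Omega)\cap C(\overline\Omega)$ is positive on $\overline\Omega$. Its area is $\int_\Omega\omega\,dx$, its perimeter is $L_\omega=\int_{\partial\Omega}\sqrt\omega\,|dz|$, and its curvature is $-(\Delta\log\omega)/2\omega$. The Robin eigenvalues $\lambda_k(\Omega_\omega,\alpha)$, $k\geq1$, are the min-max values over $H^1(\Omega)$ of
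\[
\frac{\int_\Omega|\nabla u|^2\,dx+\alpha\int_{\partial\Omega}u^2\sqrt\omega\,|dz|}{\int_\Omega u^2\omega\,dx}.
\]

Let $M_K$ be the complete simply connected surface of constant curvature $K\in\R$. Throughout the paper $A>0$ and
\[
t=KA<4\pi .
\]
Let $D_K\subset M_K$ be a geodesic disk of area $A$, with perimeter $L_K$. For the Robin parameter $\beta/L_K$, write $\lang(A,\beta)$ for the lowest eigenvalue of $D_K$ with angular dependence, and $\lrad(A,\beta)$ for the second eigenvalue among radial functions. Then
\[
\lambda_2(D_K,\beta/L_K)=\min\{\lang(A,\beta),\lrad(A,\beta)\}.
\]
By scaling, $A\lang$ and $A\lrad$ depend only on $(t,\beta)$. Define the \emph{radial set}
\[
\RR=\{(t,\beta):\lrad<\lang\}.
\]
Proposition~\ref{pr:shape} shows that
\[
\RR=\{(t,\beta):-2\pi<\beta<0,\ \tau(\beta)<t<4\pi\}
\]
for a continuous function $\tau$ with $(2+\sqrt2)\pi<\tau<4\pi$. Thus $\RR$ concerns only large spherical caps with negative Robin parameter.

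\begin{theorem}[Exact range of maximality for the geodesic disk]\label{th:main}
Let $KA<4\pi$ and $\beta\in\R$.

\noindent (i) If $|\beta|\leq2\pi$ and $(KA,\beta)\notin\RR$, then every Jordan--Lipschitz surface of area $A$ and curvature $\leq K$ satisfies
\begin{equation}\label{eq:main}
\lambda_2(\Omega_\omega,\beta/L_\omega)\leq\lambda_2(D_K,\beta/L_K).
\end{equation}
When $\beta>-2\pi$, equality occurs precisely for surfaces isometric to $D_K$.

\noindent (ii) If $|\beta|>2\pi$ or $(KA,\beta)\in\RR$, then \eqref{eq:main} is false. It fails for smooth star-shaped domains of area $A$ in $M_K$ whose boundaries are arbitrarily close to $\partial D_K$ in Hausdorff distance.
\end{theorem}

The theorem answers both open problems in \cite{LL25}. In the hyperbolic plane, the positive parameters for which the disk is maximal are exactly $0<\beta\leq2\pi$, whatever the area. The same is true on the sphere, all the way up to area $4\pi$. On the radial set the cap is never maximal.

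Outside the strip $|\beta|\leq2\pi$, the optimal bound is as follows.

\begin{theorem}[Least upper bound outside the strip]\label{th:outside}
Let $KA<4\pi$ and $|\beta|>2\pi$. Put
\[
\Lambda=\begin{cases}(\beta+2\pi)/A&\text{if }\beta<-2\pi,\\ \lang(a_0,2\pi)&\text{if }\beta>2\pi,\end{cases}
\]
where $a_0\in(0,A)$ is the unique solution of
\begin{equation}\label{eq:a0}
(A-a_0)\,\lang(a_0,2\pi)=\beta-2\pi .
\end{equation}
Then $\lambda_2(\Omega_\omega,\beta/L_\omega)<\Lambda$ for every Jordan--Lipschitz surface of area $A$ and curvature $\leq K$. Moreover, $\Lambda$ is the supremum of this eigenvalue over smooth star-shaped domains of area $A$ in $M_K$.
\end{theorem}

The maximizing sequences consist of a smaller disk surrounded by a comb of thin teeth. In the plane one has $a_0\lang(a_0,2\pi)=\pi j_{0,1}^2$, by the Bessel identity $xJ_1'+J_1=xJ_0$. Hence, for Jordan--Lipschitz planar domains of area $A$ and perimeter $L$,
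\[
\sup_\Omega\ \lambda_2(\Omega,\beta/L)\,A=
\begin{cases}
\beta+2\pi&\text{if }\beta\leq-2\pi,\\
\text{the value for the disk}&\text{if }|\beta|\leq2\pi,\\
\beta+\pi(j_{0,1}^2-2)&\text{if }\beta\geq2\pi.
\end{cases}
\]

Theorems~\ref{th:main} and \ref{th:outside} give the least upper bound at every point outside $\RR$. On $\RR$ we have the following estimate, which needs no curvature hypothesis.

\begin{theorem}[Sharp bound without a curvature assumption]\label{th:free}
Let $-2\pi<\beta<0$ and $b=-\beta/2\pi$. Define $\sigma_\beta\in\R$ by
\[
\sigma_\beta+\sinh\sigma_\beta\cosh\sigma_\beta=\frac1b-\artanh b .
\]
Every Jordan--Lipschitz surface of area $A$ satisfies
\[
\lambda_2(\Omega_\omega,\beta/L_\omega)\,A\leq H(\beta):=4\pi(1+\tanh\sigma_\beta),
\]
and no smaller constant works for all such surfaces.
\end{theorem}

As $\beta$ runs from $-2\pi$ to $0$, the constant $H(\beta)$ increases from $0$ to $8\pi$. The two ends correspond to Weinstock's Steklov inequality \cite{W54} and Hersch's bound \cite{H70}.

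\subsection*{Open problems}
\subsubsection*{Problem 1 --- the radial set}
Let $S(t,\beta)$ be the supremum of $\lambda_2(\Omega_\omega,\beta/L_\omega)A$ over surfaces of area $A$ and curvature $\leq t/A$. We have not determined $S$ on $\RR$. What we prove there is
\[
S(\tau(\beta),\beta)\leq S(t,\beta)\leq\min\{H(\beta),A\lang(A,\beta)\}.
\]
The left side is the value for the cap of curvature $\tau(\beta)/A$, by Theorem~\ref{th:main}. The right side comes from Theorem~\ref{th:free} and inequality \eqref{eq:angbound}. What is the exact value? Is it smaller if one allows only subdomains of the sphere?

\subsubsection*{Problem 2 --- convex domains}
Our counterexamples have rapidly oscillating boundaries. Among convex planar domains, does the disk remain maximal on an interval larger than $[-2\pi,2\pi]$?

\subsection*{Prior work on the second eigenvalue}
The Neumann case $\beta=0$ of \eqref{eq:main} is due to Szeg\H{o} \cite{S54} in the plane, Bandle \cite{B80} for $t\leq2\pi$, Langford and Laugesen \cite{LL23} for $t\leq(16/17)4\pi$, and Provenzano and Savo \cite{PS26} for all areas. See Hu, Liu, Wu and Zou \cite{HLWZ26} for the harmonic mean refinement.

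For $\beta\neq0$, Freitas and Laugesen \cite{FL20} treated the planar segment $|\beta|\leq2\pi$. They suggested that neither endpoint was final, and observed that thin domains defeat the disk once $\beta\geq32.7$. The theorem of Langford and Laugesen \cite{LL25} covers two regions, called $\mathrm{BS}$ and $\mathrm{FL}$, which are delimited partly by computation. These omit all positive $\beta$ when $t<0$, and also when $t$ is close to $4\pi$. The radial set was discovered numerically in that paper.

\subsection*{Prior work on the third eigenvalue, and sources of the method}
Provenzano and Savo \cite{PS26} introduced the idea behind our upper bounds. Instead of transplanting a fixed eigenfunction, one adapts the radial profile to the level lines of each Green function, and then selects the pole by a fixed point argument. Liu, Long and Zou \cite{LLZ26} used two poles to bound the third Neumann eigenvalue.

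The closest recent work is by Wang and Wang \cite{WW26}, who bound the third Robin eigenvalue for $|\beta|\leq4\pi$ under the same curvature hypothesis. Their argument uses the Riccati function of the model disk, continued along its tangent line beyond a critical level. The same continuation appears in Section~\ref{sec:outside}. They also use oscillating boundaries, and meet the crossing of $\lang$ and $\lrad$. Their bounds overlap with Theorem~\ref{th:main}(i), since attaching a tiny disk or a second copy to a domain can turn its second eigenvalue into a third.

Part (i) should therefore be seen as an adaptation of \cite{PS26,WW26}. The principal new results are part (ii) and Theorems~\ref{th:outside} and \ref{th:free}. The production of boundary weights by oscillation, in Lemma~\ref{le:rough}, is a known device; see Bucur and Nahon \cite{BN21}.

\section{\bf Disks and star-shaped domains in area coordinates}

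Fix a center in $M_K$. Label each geodesic circle about it by the enclosed area $a$, and write the polar angle as $2\pi\xi$ with $\xi\in\T=\R/\mathbb Z$. The metric becomes
\begin{equation}\label{eq:metric}
\frac{da^2}{G(a)}+G(a)\,d\xi^2,\qquad G(a)=a(4\pi-Ka).
\end{equation}
The area element is $da\,d\xi$, and $|\nabla u|^2=Gu_a^2+u_\xi^2/G$.

\subsection*{Modes of the disk}
The eigenfunctions $g(a)\cos2\pi n\xi$ of $D_K$ with parameter $\beta/L_K$ are the solutions, regular at the center, of
\[
-(Gg')'+\frac{4\pi^2n^2}{G}\,g=\lambda g,\qquad G(A)g'(A)+\beta g(A)=0 .
\]
The corresponding Rayleigh quotient is
\begin{equation}\label{eq:1D}
\frac{\int_0^A(Gg'^2+4\pi^2n^2g^2/G)\,da+\beta g(A)^2}{\int_0^Ag^2\,da}.
\end{equation}
By Sturm's theory, $\lang$ is the eigenvalue for $n=1$ whose $g$ has no zero in $(0,A)$, and $\lrad$ is the eigenvalue for $n=0$ whose $g$ has exactly one. Both are continuous in $(K,A,\beta)$ and strictly increasing in $\beta$. The boundary condition forces $g(A)\neq0$. Away from the zeros of $g$, the function $Y=Gg'/(2\pi g)$ satisfies
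\begin{equation}\label{eq:model}
Y'=\frac{2\pi(n^2-Y^2)}{G}-\frac{\lambda}{2\pi},\qquad Y(A)=-\frac{\beta}{2\pi}.
\end{equation}

\begin{lemma}[First angular mode]\label{le:model}
One has $\lang(A,-2\pi)=0$. If $-2\pi<\beta\leq2\pi$ then $\lang(A,\beta)>0$, and the associated function $Y$ satisfies $Y(0+)=1$ and $|Y|<1$ on $(0,A)$.
\end{lemma}
\begin{proof}
The function $g=\sqrt{a/(4\pi-Ka)}$ has $Y\equiv1$ and $\lambda=0$. This gives the first claim, and hence positivity of $\lang$ for $\beta>-2\pi$.

Regularity at the center means that $g$ is $\sqrt a$ times a smooth function not vanishing at $0$. Thus $Y(0+)=1$. By \eqref{eq:model}, $Y'<0$ wherever $|Y|\geq1$. If $Y(a_1)\geq1$, then $Y$ is strictly decreasing on $(0,a_1]$, which contradicts $Y(0+)=1$. If $Y(a_1)\leq-1$ with $a_1<A$, then $Y(A)<-1$, which contradicts $\beta\leq2\pi$.
\end{proof}

\begin{lemma}
For $\beta>2\pi$, equation \eqref{eq:a0} has a unique solution $a_0\in(0,A)$.
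\end{lemma}
\begin{proof}
Put $\mu(a)=\lang(a,2\pi)>0$. Let $a<\tilde a$, and restrict the angular eigenfunction for area $\tilde a$ to the disk of area $a$. By Lemma~\ref{le:model} it satisfies a Robin condition there with $\beta$-value below $2\pi$. Hence $\mu(\tilde a)<\mu(a)$.

Next, the function $Y$ for area $a$ falls from $1$ to $-1$ with $Y'\geq-\mu(a)/2\pi$. So $\mu(a)\geq4\pi/a$. Thus $(A-a)\mu(a)$ decreases strictly and continuously from $\infty$ to $0$ on $(0,A)$.
\end{proof}

\subsection*{Star-shaped domains with boundary weights}
Call a smooth function $h:\T\to(0,\infty)$ \emph{admissible} if $Kh<4\pi$. Then $U_h=\{a<h(\xi)\}$, including the center, is a smooth star-shaped domain in $M_K$ of area $\int_\T h\,d\xi$. In a conformal model of $M_K$ it is a Jordan--Lipschitz surface. Write $L_h$ for its perimeter.

For $\gamma\in L^\infty(\T)$, let $\lambda_2[h,\gamma]$ be the second eigenvalue in $L^2(U_h)$ of the form
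\[
\EE_{h,\gamma}(u)=\int_{U_h}|\nabla u|^2\,da\,d\xi+\int_\T\gamma(\xi)\,u(h(\xi),\xi)^2\,d\xi .
\]
For constant data, $\lambda_2[A,\beta]=\lambda_2(D_K,\beta/L_K)$. The next two lemmas are proved in Appendix~\ref{sec:app}.

\begin{lemma}[Lower semicontinuity]\label{le:lsc}
Suppose $h_j$ and $h$ are admissible, $h_j\to h$ uniformly, $\sup_j\|h_j'\|_\infty<\infty$, and $\gamma_j\to\gamma$ weak-$*$ in $L^\infty(\T)$. Then $\liminf\lambda_2[h_j,\gamma_j]\geq\lambda_2[h,\gamma]$.
\end{lemma}

\begin{lemma}[Weights can be produced by oscillation]\label{le:rough}
Let $h$ be admissible, $\beta\in\R$, and let $k\geq0$ be smooth with $\int_\T k\,d\xi=1$. There are admissible $h_j\to h$ uniformly, with $\int_\T h_j\,d\xi=\int_\T h\,d\xi$, such that
\[
\liminf\lambda_2(U_{h_j},\beta/L_{h_j})\geq\lambda_2[h,\beta k].
\]
\end{lemma}

\section{\bf The radial set}

We use one result about the disk from \cite{LL25}. It is stated there in terms of the aperture $\Theta$ and the unscaled parameter $\alpha$. On the unit sphere these are related to our variables by $t=4\pi\sin^2(\Theta/2)$ and $\beta=2\pi\alpha\sin\Theta$.

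\begin{proposition}[Langford and Laugesen {\cite[Proposition 6.1]{LL25}}]\label{pr:LL}
One has $\lang<\lrad$ except possibly when
\begin{equation}\label{eq:LL}
(2+\sqrt2)\pi<t<4\pi\qquad\text{and}\qquad2\pi-t<\beta<-\frac{t(4\pi-t)}{t-2\pi}.
\end{equation}
\end{proposition}

In particular, the second eigenvalue of the disk is $\lang$ whenever $\beta\geq0$ or $\beta\leq-2\pi$. Every intermediate value of $\beta$ does occur in $\RR$.

\begin{proposition}[Shape of the radial set]\label{pr:shape}
There is a continuous function $\tau:(-2\pi,0)\to((2+\sqrt2)\pi,4\pi)$ such that
\[
\RR=\{(t,\beta):-2\pi<\beta<0,\ \tau(\beta)<t<4\pi\}.
\]
It satisfies $4\pi-\tau(\beta)\leq\min\{2\pi+\beta,|\beta|/2\}$, and so tends to $4\pi$ at both endpoints.
\end{proposition}

The proof is in Section~\ref{sec:shape}.

\section{\bf Area growth and a Riccati equation}\label{sec:riccati}

Let $\Omega_\omega$ be a Jordan--Lipschitz surface of area $A$, and fix
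\[
\lambda=\lambda_2(\Omega_\omega,\beta/L_\omega).
\]
Given a conformal map $F$ from the unit disk $\D$ onto $\Omega$, put $\rho=(\omega\circ F)|F'|^2$ and
\[
B(s)=\int_{|z|<e^s}\rho\,dx,\qquad m(s)=\frac{\lambda B(s)}{2\pi},\qquad s\leq0 .
\]
Then $B(0)=A$. The derivative $B'(s)=e^{2s}\int_0^{2\pi}\rho(e^{s+i\phi})\,d\phi$ is positive and continuous for $s<0$, and is $O(e^{2s})$ as $s\to-\infty$. Write $x_+=\max\{x,0\}$.

\begin{lemma}[Truncated Riccati equation]\label{le:ode}
There is a unique $y\in C(-\infty,0]\cap C^1(-\infty,0)$ with
\begin{equation}\label{eq:riccati}
y'=(1-y^2)_+-m',\qquad y(-\infty)=1 .
\end{equation}
If $\lambda\leq0$ then $y=1-m$, and if $\lambda>0$ then $1-m\leq y<1$. If $\tilde m,\tilde y$ come from a second conformal map and $|m|,|\tilde m|\leq1$ on $(-\infty,s_*]$, then
\begin{equation}\label{eq:stable}
\sup|y-\tilde y|\leq e^{2|s_*|}\int_{-\infty}^0|m'-\tilde m'|\,ds .
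\end{equation}
\end{lemma}
\begin{proof}
The function $x\mapsto(1-x^2)_+$ has Lipschitz constant $2$ and is nonincreasing on $[0,\infty)$. When $\lambda\leq0$, the function $1-m$ is a solution.

When $\lambda>0$, solve the equation on $[-j,0]$ with $y_j(-j)=1$. Then $1-m\leq y_j\leq1$. Since solutions do not cross, $y_{j+1}\leq y_j$. The limit $y$ solves \eqref{eq:riccati}. It satisfies $(1-y)'\geq-2(1-y)+m'$, so $e^{2s}(1-y)$ is strictly increasing and $y<1$.

Where $y$ and $\tilde y$ are both nonnegative, we have $|y-\tilde y|'\leq|m'-\tilde m'|$ almost everywhere. This covers $(-\infty,s_*]$. Elsewhere the same holds with an extra term $2|y-\tilde y|$. Gronwall's inequality gives \eqref{eq:stable}, and the same argument gives uniqueness.
\end{proof}

\begin{proposition}[Choice of conformal map]\label{pr:key}
The map $F$ can be chosen so that
\[
y(0)\geq-\beta/2\pi ,
\]
with strict inequality if $|y(0)|>1$.
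\end{proposition}
\begin{proof}
Step 1: trial functions. Given $F$, define
\[
f(s)=\exp\Big(-\int_s^0y\Big),\qquad\varphi\big(F(e^{s+i\phi})\big)=f(s)e^{i\phi},\qquad\varphi(F(0))=0 .
\]
The function $f$ decays exponentially at $-\infty$. Conformal invariance gives
\[
\int_\Omega|\nabla\varphi|^2dx=2\pi\int_{-\infty}^0(1+y^2)f^2\,ds<\infty .
\]
By Carath\'eodory's theorem $\varphi$ is continuous on $\overline\Omega$. Thus $\varphi\in H^1(\Omega)$, with $|\varphi|=1$ on $\partial\Omega$. Equation \eqref{eq:riccati} implies
\[
(yf^2)'=(1+y^2-m')f^2+(y^2-1)_+f^2 .
\]
Integrating, we find
\begin{multline}\label{eq:identity}
\int_\Omega|\nabla\varphi|^2dx+\frac\beta{L_\omega}\int_{\partial\Omega}|\varphi|^2\sqrt\omega\,|dz|-\lambda\int_\Omega|\varphi|^2\omega\,dx\\
=2\pi y(0)+\beta-2\pi\int_{-\infty}^0(y^2-1)_+f^2\,ds .
\end{multline}
Let $u_1>0$ be the first eigenfunction. If $\int_\Omega\varphi u_1\omega\,dx=0$, then the left side is nonnegative, by the variational principle applied to the real and imaginary parts of $\varphi$. Both claims then follow. It remains to arrange this orthogonality.

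\smallskip
Step 2: center of mass. Fix one map $F$. For $w\in\D$ let $M_w(z)=(z+w)/(1+\overline wz)$, and attach a subscript $w$ to the objects built from $F\circ M_w$.

The set $M_w(\{|z|<r\})$ is a Euclidean disk of radius at most $r$, and $\rho$ is integrable. Hence there is an $s_*<0$ such that $|m_w|\leq1/2$ on $(-\infty,s_*]$ for all $w$. Since $|1-y_w|\leq|m_w|\leq|\lambda|A/2\pi$, a constant $C$ independent of $w$ satisfies
\[
f_w(s)\leq Ce^{s/2},\qquad|\log f_w(s)|\leq C|s| .
\]
For each $s<0$ the number $B_w'(s)$ depends continuously on $w$, and $\int B_w'\,ds=A$ is fixed. By Scheff\'e's lemma, $w\mapsto B_w'$ is continuous into $L^1$. So $y_w$ depends continuously on $w$ in the uniform norm, by \eqref{eq:stable}. Dominated convergence now shows that
\[
X(w)=\int_\Omega\varphi_wu_1\,\omega\,dx
\]
is continuous on $\D$.

As $w\to w_0\in\partial\D$, we have $M_w^{-1}(z)\to-w_0$ for each $z\in\D$. The bounds on $f_w$ then give $\varphi_w\to-w_0$ pointwise and boundedly. Thus $X$ extends continuously to $\overline\D$, with boundary values $-w_0\int_\Omega u_1\omega\,dx$. These have winding number one, so $X$ vanishes somewhere in $\D$.
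\end{proof}

\subsection*{The curvature assumption}
Suppose now that the curvature is $\leq K$. Bol's inequality \cite{Bol41}, \cite[Chapter I]{B80} states that a smooth, simply connected, relatively compact subdomain of area $a$ has perimeter at least $\sqrt{a(4\pi-Ka)}$. Combining it with Cauchy--Schwarz gives
\begin{equation}\label{eq:bol}
G(B(s))\leq\Big(\int_0^{2\pi}e^s\sqrt{\rho(e^{s+i\phi})}\,d\phi\Big)^{2}\leq2\pi B'(s),\qquad s<0.
\end{equation}

\begin{lemma}[Comparison]\label{le:compare}
Assume curvature $\leq K$ and $\lambda\geq\Lambda>0$. Suppose $Y\in C[0,A]\cap C^1(0,A)$ satisfies
\begin{equation}\label{eq:modeltrunc}
Y'=\frac{2\pi(1-Y^2)_+}{G}-\frac\Lambda{2\pi},\qquad Y(0)=1 .
\end{equation}
Then $y(0)\leq Y(A)$ for every choice of $F$. Equality implies that $\lambda=\Lambda$, and that $2\pi B'=G(B)$ wherever $|Y(B)|<1$.
\end{lemma}
\begin{proof}
The difference $v=Y(B)-y$ tends to $0$ at $-\infty$ and satisfies $v'=cv+P$, where
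\[
P=\Big(\frac{2\pi B'}{G(B)}-1\Big)\big(1-Y(B)^2\big)_++\frac{\lambda-\Lambda}{2\pi}B'
\]
and $c$ is a difference quotient of $x\mapsto(1-x^2)_+$. Both terms of $P$ are nonnegative, by \eqref{eq:bol}. Also $|c|\leq2$, and $c\leq0$ near $-\infty$. Hence $I(s)=\exp\int_s^0c$ is positive and bounded. Integrating $(Iv)'=IP$ gives $v(0)=\int_{-\infty}^0IP\,ds\geq0$, with equality only if $P\equiv0$.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:main} --- exact range of maximality}

\subsection*{Part (i): the disk is maximal}
We show on the whole strip $|\beta|\leq2\pi$ that
\begin{equation}\label{eq:angbound}
\lambda=\lambda_2(\Omega_\omega,\beta/L_\omega)\leq\lang(A,\beta).
\end{equation}
Outside $\RR$ this is \eqref{eq:main}. Choose $F$ as in Proposition~\ref{pr:key}. If $\beta=-2\pi$ then $y(0)\geq1$, and Lemma~\ref{le:ode} gives $\lambda\leq0=\lang(A,-2\pi)$.

Let $-2\pi<\beta\leq2\pi$ and $\Lambda=\lang(A,\beta)$. The function $Y$ of Lemma~\ref{le:model} solves \eqref{eq:modeltrunc}. Suppose $\lambda\geq\Lambda$. Then
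\[
-\beta/2\pi\leq y(0)\leq Y(A)=-\beta/2\pi .
\]
By Lemma~\ref{le:compare}, $\lambda=\Lambda$, which proves \eqref{eq:angbound}. Moreover, equality holds throughout \eqref{eq:bol} for all $s<0$. Equality in Cauchy--Schwarz makes $\rho$ radial, and so the pulled-back metric is
\[
\frac{G(B)}{4\pi^2}(ds^2+d\phi^2).
\]
In the variables $a=B(s)$ and $\xi=\phi/2\pi$, this is \eqref{eq:metric}. Thus $\Omega_\omega$ is isometric to $D_K$. Conversely, isometric surfaces have the same eigenvalues.

\subsection*{Part (ii): the disk is not maximal}
Assume $|\beta|>2\pi$ or $(t,\beta)\in\RR$, and put $\lambda_*=\lambda_2[A,\beta]$. We remove a thin layer of area $\delta$ from the disk and reattach that area in the form of short teeth.

\smallskip
Step 1: shrinking the disk. We claim that for each fixed $C>0$,
\begin{equation}\label{eq:gain}
\lambda_2[A-\delta,\ \beta-\lambda_*\delta-C\delta^3]>\lambda_*\qquad\text{for all small }\delta>0 .
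\end{equation}
Consider separately the eigenvalues $\lrad$ (with $n=0$) and $\lang$ (with $n=1$). If one of them exceeds $\lambda_*$ at $(A,\beta)$, it still does so for small $\delta$, by continuity.

Suppose instead that it equals $\lambda_*$. Then $\beta^2>4\pi^2n^2$. Indeed, $\beta\neq0$ under our assumption, and $\lang=\lambda_*$ excludes $(t,\beta)\in\RR$. Restrict the eigenfunction to $\{a<A-\delta\}$, where it has the same number of zeros as before. By \eqref{eq:model}, it satisfies the Robin condition there with $\beta$ replaced by
\[
-2\pi Y(A-\delta)=\beta-\lambda_*\delta-\frac{\beta^2-4\pi^2n^2}{G(A)}\,\delta+O(\delta^2).
\]
For small $\delta$ this is less than $\beta-\lambda_*\delta-C\delta^3$. Strict monotonicity in the Robin parameter gives \eqref{eq:gain}.

\smallskip
Step 2: an estimate along one ray. Choose smooth functions $p,q\geq0$ on $\T$, each with mean $1$, having disjoint supports. Put $a_1=A-\delta$. There is a constant $C$ such that
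\begin{equation}\label{eq:ray}
\int_{a_1}^{a_1+l}(Gu'^2-\kappa u^2)\,da\geq-(\kappa l+C\delta^3)\,u(a_1)^2
\end{equation}
for all small $\delta$, all $l\in[0,\delta\max p]$, all $\kappa\in[\lambda_*,\lambda_*+1]$ and all $u\in H^1(a_1,a_1+l)$.

To see this, let $I=\int Gu'^2\,da$, and let $c>0$ be a lower bound for $G$ near $A$. Then $|u-u(a_1)|\leq\sqrt{lI/c}$. For small $l$ it follows that
\begin{align*}
|\kappa|\,\Big|\int u^2\,da-l\,u(a_1)^2\Big|
&\leq2|\kappa|\,l^{3/2}|u(a_1)|\sqrt{I/c}+|\kappa|\,l^2I/c\\
&\leq I+2\kappa^2l^3u(a_1)^2/c .
\end{align*}

\smallskip
Step 3: adding the teeth. With this $C$, fix a small $\delta$ satisfying \eqref{eq:gain}. Then fix $\kappa\in(\lambda_*,\lambda_*+1]$ so close to $\lambda_*$ that
\[
\lambda_2[a_1,\beta-\kappa\delta-C\delta^3]>\kappa .
\]
For integers $N\geq1$ set
\begin{gather*}
h_N(\xi)=a_1+\delta p(N\xi),\qquad k_N(\xi)=q(N\xi),\\
\gamma_N(\xi)=\beta q(N\xi)-\kappa\delta p(N\xi)-C\delta^3 .
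\end{gather*}
The domain $U_{h_N}$ has area $A$, and $h_N=a_1$ on the support of $k_N$. Discard $u_\xi^2/G$ in the teeth, and apply \eqref{eq:ray} on each ray with $l=\delta p(N\xi)$. This gives
\[
\EE_{h_N,\beta k_N}(u)-\kappa\int_{U_{h_N}}u^2\geq\EE_{a_1,\gamma_N}(u)-\kappa\int_{U_{a_1}}u^2 .
\]
As $N\to\infty$, the weights $\gamma_N$ converge weak-$*$ to $\beta-\kappa\delta-C\delta^3$. So $\lambda_2[a_1,\gamma_N]>\kappa$ for large $N$, by Lemma~\ref{le:lsc}. The right side of the last display is then nonnegative for all $u\in H^1(U_{h_N})$ satisfying one linear constraint. Hence
\[
\lambda_2[h_N,\beta k_N]\geq\kappa>\lambda_* .
\]
Lemma~\ref{le:rough} now supplies a smooth star-shaped domain of area $A$ that violates \eqref{eq:main}. Its boundary can be taken within $O(\delta)$ of $\partial D_K$, and $\delta$ is arbitrarily small. \qed

\section{\bf Proof of Theorem~\ref{th:outside} --- least upper bound outside the strip}\label{sec:outside}

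\subsection*{The upper bound}
Choose $F$ as in Proposition~\ref{pr:key}. If $\beta<-2\pi$ then $y(0)\geq-\beta/2\pi>1$, so the inequality in that proposition is strict. Lemma~\ref{le:ode} shows that $\lambda<0$ and
\[
1-\lambda A/2\pi=y(0)>-\beta/2\pi .
\]
That is, $\lambda A<\beta+2\pi$. The curvature bound was not needed here.

If $\beta>2\pi$, let $Y$ on $[0,a_0]$ be the function of Lemma~\ref{le:model} for area $a_0$ and parameter $2\pi$. Then $Y(a_0)=-1$. Continue it by
\[
Y(a)=-1-\Lambda(a-a_0)/2\pi,\qquad a_0\leq a\leq A .
\]
This function solves \eqref{eq:modeltrunc}, and $Y(A)=-\beta/2\pi$ by \eqref{eq:a0}. If $\lambda\geq\Lambda$, then Lemma~\ref{le:compare} gives $y(0)\leq-\beta/2\pi<-1$. That contradicts the strict inequality in Proposition~\ref{pr:key}. Hence $\lambda<\Lambda$.

\subsection*{Sharpness}
Let $\beta_1=2\pi\operatorname{sign}\beta$. For any $a_1\in(0,A)$, put $\delta=A-a_1$ and $V=(\beta-\beta_1)/\delta$. We show that the supremum over smooth star-shaped domains of area $A$ is at least
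\begin{equation}\label{eq:comb}
\min\{\lambda_2[a_1,\beta_1],\,V\}.
\end{equation}
This suffices, because $\lambda_2[a_1,\beta_1]=\lang(a_1,\beta_1)$ by Proposition~\ref{pr:LL}. When $\beta>2\pi$, the choice $a_1=a_0$ makes both numbers in \eqref{eq:comb} equal to $\Lambda$. When $\beta<-2\pi$, the first number is $0$, and the second tends to $\Lambda<0$ as $a_1\to0$.

Choose a smooth even function $p\geq0$ on $\T$ with mean $1$ that is nonincreasing on $[0,1/2]$ and vanishes near $1/2$. Take $\max p$ close enough to $1$ that $K(a_1+\delta\max p)<4\pi$. Choose a smooth $q\geq0$ with mean $1$ and support disjoint from that of $p$.

Let $\psi$ be a smooth $1$-periodic function with $|\psi|\leq1$ and $\psi(x)=x$ on $[-1/2,1/2]\cap\operatorname{supp}p$. Then $\tilde p=-\psi p'$ is nonnegative, and integration by parts shows that it has mean $1$. Define
\[
h_N(\xi)=a_1+\delta p(N\xi),\qquad\beta k_N(\xi)=\beta_1q(N\xi)+(\beta-\beta_1)\tilde p(N\xi).
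\]
The domain $U_{h_N}$ has area $A$. Since $\beta_1$ and $\beta-\beta_1$ have the same sign as $\beta$, the weight $k_N$ is nonnegative. It has mean $1$.

Let $E=\{a_1<a<h_N(\xi)\}$ be the union of the teeth. For smooth $u$, the $\xi$-derivative of $N^{-1}\int_{a_1}^{h_N(\xi)}\psi(N\xi)u^2\,da$ has integral zero over $\T$. Written out, this says
\[
\delta\int_\T\tilde p(N\xi)\,u(h_N(\xi),\xi)^2\,d\xi=\int_Eu^2+\frac2N\int_E\psi(N\xi)\,uu_\xi .
\]
The identity extends to $u\in H^1$ by density. Multiply it by $V$ and use
\[
\frac{2|Vuu_\xi|}N\leq\frac{u_\xi^2}G+\frac{V^2G}{N^2}u^2 .
\]
With $C$ independent of $N$, we obtain
\[
\EE_{h_N,\beta k_N}(u)\geq\EE_{a_1,\beta_1q(N\cdot)}(u)+\Big(V-\frac C{N^2}\Big)\int_Eu^2 .
\]
Restrict to those $u$ whose restriction to $U_{a_1}$ is orthogonal to the first eigenfunction of the form $\EE_{a_1,\beta_1q(N\cdot)}$. It follows that
\[
\lambda_2[h_N,\beta k_N]\geq\min\{\lambda_2[a_1,\beta_1q(N\cdot)],\,V-C/N^2\}.
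\]
By Lemma~\ref{le:lsc}, the lower limit of the right side is at least \eqref{eq:comb}. Applying Lemma~\ref{le:rough} for each $N$ completes the proof. \qed

\section{\bf Proof of Theorem~\ref{th:free} --- the curvature-free bound}

We may assume $\lambda>0$. Choose $F$ as in Proposition~\ref{pr:key}, so that $y(0)\geq b>0$. A solution of \eqref{eq:riccati} that reaches $-1$ decreases from then on. Hence $-1<y<1$, and $\eta=\artanh y$ satisfies
\begin{equation}\label{eq:eta}
\eta'=1-m'\cosh^2\eta,\qquad\eta(-\infty)=\infty,\qquad\eta(0)\geq\artanh b .
\end{equation}

\subsection*{The radial constraint}
Let $v$ solve $v''=-m'v$ with $v(-\infty)=1$ and $v'(-\infty)=0$. It exists because $m'=O(e^{2s})$, and it is $C^1$ up to $s=0$ because $m'$ is integrable. We claim that $v'<0$ on $(-\infty,0]$, and that $\zeta=v/v'$ satisfies $\zeta(0)\leq1/b$.

The derivative $v'$ is negative up to and including the first zero of $v$, if there is one. If $v'$ later vanishes, then $\zeta\to+\infty$ as $s$ increases to the first such point. So if the claim fails, there is an $s_2<0$ with $v'<0$ on $(-\infty,s_2]$ and $\zeta(s_2)>1/b$. Then $v(s_2)<0$, and $v$ has a single zero $s_1<s_2$.

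Let $v_1=v$ for $s\leq s_1$ and $v_1=0$ afterwards. Let $v_2=0$ for $s\leq s_1$, let $v_2=v$ on $[s_1,s_2]$, and let $v_2=v(s_2)$ afterwards. Regard these as functions on $\Omega$ by means of $F$, and let $Q$ be the quadratic form on the left of \eqref{eq:identity}. Integration by parts gives
\[
Q(v_1)=0,\qquad Q(v_2)\leq2\pi v(s_2)^2\Big(\frac1{\zeta(s_2)}-b\Big)<0 .
\]
The two functions have essentially disjoint supports, and neither changes sign. Some combination of them with both coefficients nonzero is therefore orthogonal to $u_1$. It has $Q<0$, which contradicts $\lambda=\lambda_2$. This proves the claim. Thus
\begin{equation}\label{eq:zeta}
\zeta'=1+m'\zeta^2,\qquad\zeta(-\infty)=-\infty,\qquad\zeta(0)\leq1/b .
\end{equation}

\subsection*{Combining the constraints}
Put $W=\zeta-\eta$, and define $\sigma(s)$ by $\sigma+\sinh\sigma\cosh\sigma=W$. By \eqref{eq:eta} and \eqref{eq:zeta}, we have $\sigma(-\infty)=-\infty$, $\sigma(0)\leq\sigma_\beta$, and
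\[
2\sigma'\cosh^2\sigma=W'=m'\big((W+\eta)^2+\cosh^2\eta\big).
\]
The convex function $x\mapsto(W+x)^2+\cosh^2x$ has its minimum at $x=-\sigma$, where it equals $\cosh^4\sigma$. Hence $m'\leq2\sigma'\sech^2\sigma$. Integrating gives
\[
\lambda A=2\pi m(0)\leq4\pi(1+\tanh\sigma_\beta).
\]

\subsection*{Sharpness}
We attach a massless collar to a spherical cap. Write $\sigma=\sigma_\beta$ and
\[
\ell=\sigma+\artanh b=1/b-\sinh\sigma\cosh\sigma .
\]
One of these expressions is visibly positive, according to the sign of $\sigma$. So $\ell>0$. With $z=e^{s+i\phi}\in\D$, define the bounded weight
\[
\omega_0=e^{-2s}\sech^2(s+\ell+\sigma)\quad\text{for }s<-\ell,\qquad\omega_0=0\quad\text{for }s\geq-\ell .
\]
Its integral is $2\pi(1+\tanh\sigma)=H(\beta)/2$.

Consider $-\Delta-2\omega_0$ on $L^2(\D)$ with the boundary condition $u_r=bu$. It has null functions $f(s)\cos\phi$, $f(s)\sin\phi$ and $v(s)$. On $s<-\ell$ these are given by
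\[
f=\sech(s+\ell+\sigma),\qquad v=\tanh(s+\ell+\sigma).
\]
On $[-\ell,0]$ they are positive multiples of $\cosh(s+\artanh b)$ and $s+1/b$, respectively. The two formulas for $\ell$ are exactly the $C^1$ matching conditions at $s=-\ell$. Since $f>0$ and $v$ has exactly one zero, Sturm's theory shows that the second eigenvalue of the operator is $0$, with these three functions spanning the eigenspace.

Let $0<\kappa<2$. No nonzero null function vanishes on all of $\{s<-\ell\}$. Hence the second eigenvalue $\varepsilon$ of $-\Delta-\kappa\omega_0$, with the same boundary condition, is positive. Choose a smooth positive radial weight $\omega\leq\omega_0+\varepsilon/\kappa$ on $\overline\D$, with integral as close as desired to that of $\omega_0$. Then $-\Delta-\kappa\omega$ has nonnegative second eigenvalue, which means $\lambda_2(\D_\omega,\beta/L_\omega)\geq\kappa$. Letting $\kappa\to2$ shows that $H(\beta)$ cannot be lowered. \qed

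\section{\bf Proof of Proposition~\ref{pr:shape} --- shape of the radial set}\label{sec:shape}

By Proposition~\ref{pr:LL}, we need only consider $-2\pi<\beta<0$. Normalize $A=1$, so that $G=a(4\pi-ta)$. The form domains in \eqref{eq:1D} are then independent of $t$.

Since $G$ decreases with $t$, the eigenvalue $\lrad$ is nonincreasing in $t$. The eigenvalue $\lang$ is simple for the one-dimensional problem. With $\int_0^1g^2\,da=1$, the first variation formula and Lemma~\ref{le:model} give
\[
\frac{\partial\lang}{\partial t}=-\int_0^1a^2\Big(g'^2-\frac{4\pi^2g^2}{G^2}\Big)da=4\pi^2\int_0^1\frac{a^2(1-Y^2)g^2}{G^2}\,da>0 .
\]
Thus $\lang-\lrad$ is strictly increasing in $t$. It is negative at $t=(2+\sqrt2)\pi$, by Proposition~\ref{pr:LL}.

To see that it is positive near $t=4\pi$, use the variable $x(a)=\int_a^1G^{-1}$, in which $\int Gg'^2\,da=\int(dg/dx)^2\,dx$. Note that $x_*=x(1/2)\to\infty$ as $t\to4\pi$. The radial trial function $(1-|\beta|x)_+$ has numerator $|\beta|+\beta=0$ in \eqref{eq:1D}. A second trial function equals $0$ for $x\leq1/|\beta|$, equals $1$ for $x\geq x_*$, and is linear in $x$ between these values. The two have essentially disjoint supports, and so
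\[
\lrad\leq\frac2{x_*-1/|\beta|}\to0\qquad\text{as }t\to4\pi .
\]
Meanwhile $\lang$ is positive and increasing in $t$.

Hence $\lang-\lrad$ has exactly one zero $t=\tau(\beta)$, and is positive precisely to the right of it. Joint continuity and strict monotonicity in $t$ imply that $\tau$ is continuous. Finally, let $t\downarrow\tau(\beta)$ in \eqref{eq:LL} and use $t/(t-2\pi)>2$. This gives the stated bound on $4\pi-\tau(\beta)$. \qed

\appendix

\section{\bf Boundary weights from oscillating boundaries}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{le:lsc}]
Let $U$ be a fixed geodesic disk about the center that contains the closures of $U_h$ and all the $U_{h_j}$. The functions $h_j$ are uniformly Lipschitz. So reflection across their graphs, followed by a cutoff, gives uniformly bounded extension operators $H^1(U_{h_j})\to H^1(U)$. For the same reason the trace inequality
\[
\int_\T u(h_j(\xi),\xi)^2\,d\xi\leq\varepsilon\int_{U_{h_j}}|\nabla u|^2+C_\varepsilon\int_{U_{h_j}}u^2
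\]
holds uniformly in $j$.

We may assume the lower limit is finite, and pass to a subsequence realizing it. The weights $\gamma_j$ are uniformly bounded. Hence orthonormal first and second eigenfunctions $u_j,v_j$ are bounded in $H^1$. Along a further subsequence, their extensions converge weakly in $H^1(U)$ and strongly in $L^2(U)$. The limits $u,v$ are orthonormal in $L^2(U_h)$.

The traces also converge in $L^2(\T)$. Indeed, the trace map onto $\partial U_h$ is compact, and
\[
\int_\T|u_j(h_j(\xi),\xi)-u_j(h(\xi),\xi)|^2\,d\xi\leq C\|h_j-h\|_\infty\int_U|\nabla u_j|^2\to0 ,
\]
and likewise for $v_j$. So the boundary terms converge, by weak-$*$ convergence of $\gamma_j$. The Dirichlet integral is lower semicontinuous on each compact subset of $U_h$. Therefore
\[
\EE_{h,\gamma}(c_1u+c_2v)\leq\liminf\lambda_2[h_j,\gamma_j]\qquad\text{whenever }c_1^2+c_2^2=1 .
\]
The min-max principle finishes the proof.
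\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:rough}]
By Lemma~\ref{le:lsc} and a diagonal argument, we may replace $k$ by $(1-\varepsilon)k+\varepsilon$. Thus assume $k>0$. Arclength on $\partial U_h$ is $J_h\,d\xi$, where $J_h=(h'^2/G(h)+G(h))^{1/2}$. Hence
\[
\lambda_2(U_h,\beta/L_h)=\lambda_2[h,\beta J_h/L_h].
\]
Define
\[
\Phi(\xi,c)=\int_0^1\Big(\frac{(h'(\xi)-c\sin2\pi x)^2}{G(h(\xi))}+G(h(\xi))\Big)^{1/2}dx .
\]
This smooth function is even, strictly convex and unbounded in $c$. So $\partial_c\Phi>0$ for $c>0$. Take a constant $L$ so large that $Lk>\Phi(\cdot,0)$. By the implicit function theorem there is a smooth $c(\xi)>0$ with $\Phi(\xi,c(\xi))=Lk(\xi)$. Set
\[
h_j=h+\frac1{(2\pi j)^2}\frac d{d\xi}\big(c(\xi)\sin2\pi j\xi\big).
\]
Then $h_j$ has the same mean as $h$, and $h_j\to h$ uniformly. Also
\[
h_j'=h'-c\sin2\pi j\xi+O(1/j).
\]
Averaging over the fast variable shows that $J_{h_j}\to Lk$ weak-$*$, and in particular $L_{h_j}\to L$. Hence $\beta J_{h_j}/L_{h_j}\to\beta k$ weak-$*$, and Lemma~\ref{le:lsc} applies.
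\end{proof}

\end{document}
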